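# Homologically trivial cycles on toric varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every $k\ge2$ we construct a projective simplicial toric variety whose Chow group $CH_k$ has a direct summand $\mathbb Z/k!$ that maps to zero in integral homology. This answers a question of Totaro negatively. It is optimal, because $k!$ kills the kernel for every toric variety. It also disproves Franz's conjecture that the orbit spectral sequence of a toric variety degenerates at $E^2$ with arbitrary coefficients. For each coefficient ring we determine exactly on which pages a differential can be nonzero. The main tool is the binomial filtration of Kubrak, Shuklin and Zakharov.

## 1. Introduction

Let $X$ be a complex toric variety with fan $\Sigma$ in a lattice $N$. For $\sigma\in\Sigma$ put $N_\sigma=N\cap\operatorname{span}\sigma$ and $N(\sigma)=N/N_\sigma$. For a commutative ring $R$, filtering $X$ by orbit dimension gives the *orbit spectral sequence* of Fischli, Jordan and Totaro:
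$$E^1_{a,b}=\bigoplus_{\operatorname{codim}\sigma=a}\Lambda^bN(\sigma)\otimes R\ \Longrightarrow\ H^{BM}_{a+b}(X;R),\qquad d^r:E^r_{a,b}\to E^r_{a-r,b+r-1}.$$
It vanishes for $b>a$. Moreover $E^2_{k,k}=CH_k(X)\otimes R$, and the edge map is the cycle map
$$\mathrm{cl}:CH_k(X)\otimes R\to H^{BM}_{2k}(X;R).$$
See [FS, To, Fr1]. In particular, each $E^r_{k,k}$ with $r\geq 2$ is a quotient of $CH_k(X)\otimes R$.

### Previous results

Totaro [To] proved that over $\mathbb Q$ the spectral sequence degenerates at $E^2$ and the cycle map is injective. He raised the question of integral injectivity [To, §8].

Franz [Fr1] proved that the integral cycle map is split injective for smooth toric varieties. He also proved degeneration over $R$ when $X$ is an $R$-homology manifold, and conjectured degeneration for all toric varieties; see [BFMH, §5].

Degeneration over $\mathbb F_2$ holds in dimension at most three [BFMH]. Weber [We] proved degeneration of a closely related spectral sequence over $\mathbb F_p$ for $p>\lceil\dim X/2\rceil$, and conjectured it for all $p$.

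Two related negative results are known. Hower [Ho] disproved a stronger conjecture concerning the real points of toric varieties. Solomadin and Touzé [ST] showed that chains on tori, as a functor on the category of all lattices, are not formal unless $R$ is a $\mathbb Q$-algebra. That result does not concern the special diagrams that come from fans. To my knowledge, both Totaro's question and Franz's conjecture have remained open.

### New results

**Theorem A.** Let $k\ge2$.

1. For every toric variety $X$ there is a homomorphism $\rho:H^{BM}_{2k}(X;\mathbb Z)\to CH_k(X)$ with $\rho\circ\mathrm{cl}=k!$. Hence $k!$ kills $\ker(\mathrm{cl})$.
2. There is a projective simplicial toric variety $X_k$ such that $CH_k(X_k)$ has a direct summand $\mathbb Z/k!$ on which $\mathrm{cl}$ vanishes.

Part 1 is easy, and part 2 is the main result.

**Theorem B.** Let $R$ be a commutative ring and $r\ge2$. The differential $d^r$ with coefficients in $R$ vanishes for all toric varieties if and only if every prime $p$ with $(p-1)\mid(r-1)$ is invertible in $R$. If this condition fails, then $d^r\neq0$ for $X_r$.

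Thus Franz's conjecture holds over $R$ exactly when $R$ is a $\mathbb Q$-algebra. Over $\mathbb Z$ and over $\mathbb F_2$, nonzero differentials occur on every page. The "if" direction is the known argument with power maps [To, We].

For complete $X$, the group $MW^k(X)=\operatorname{Hom}(CH_k(X),\mathbb Z)$ of Minkowski weights is the operational Chow group [FS]. Evaluation on cycles gives a map $H^{2k}(X;\mathbb Z)\to MW^k(X)$.

**Theorem C.** Let $k\ge 2$. The cokernel of this map is always killed by $k!$. For some projective simplicial toric variety it contains an element of order $k!$.

The examples have large dimension. I do not determine the smallest possible dimension.

### Method

Kubrak, Shuklin and Zakharov [KSZ], building on work of Ekedahl and Toën (see also Horel), identify the cochains of a torus functorially with a derived ring of integer-valued polynomials. They observe that the filtration by degree is the Postnikov filtration [KSZ, §§3.1, 4.4]. So the differentials of a family of tori are governed by the way divided powers are glued inside integer-valued polynomials.

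We use the dual filtration, by powers of the augmentation ideal of a group ring. It makes sense for any complex of lattices, and this lets us move the problem to degree zero. There a $k$-th finite difference produces a differential (§4). We then transport that differential into a projective toric variety (§5).

## 2. The binomial filtration

A *diagram* on a finite poset $\mathcal P$ is a covariant functor. For a diagram $F$ of chain complexes, let $C(\mathcal P;F)$ be the standard homotopy colimit, the total complex of
$$\bigoplus_{x_0<\dots<x_d}F(x_0).$$
This construction is exact, preserves objectwise quasi-isomorphisms, and satisfies the Künneth formula for products of posets. A monotone map $f:\mathcal P\to\mathcal P'$ together with a natural map $F\to F'\circ f$ induces a map $C(\mathcal P;F)\to C(\mathcal P';F')$.

A *lattice complex* is a nonnegatively graded chain complex of finitely generated free abelian groups. We write $L[i]$ for $L$ placed in homological degree $i$. The Dold–Kan construction attaches to a lattice complex $A$ the simplicial lattice
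$$K(A)_n=\bigoplus_{[n]\twoheadrightarrow[q]}A_q.$$
For a functor $\Phi$ from lattices to abelian groups, let $\mathbb L\Phi(A)$ be the chain complex of $\Phi(K(A))$ modulo degeneracies [DP]. The functor $\mathbb L\Phi$ preserves quasi-isomorphisms, since $K$ turns these into simplicial homotopy equivalences.

**Lemma 2.1.**

(a) An exact sequence $0\to A'\to A\to A''\to0$ of lattice complexes gives a natural finite filtration of $\mathbb L\mathrm{Sym}^i(A)$. Its graded pieces are naturally quasi-isomorphic to
$$\mathbb L\mathrm{Sym}^{i-a}(A')\otimes\mathbb L\mathrm{Sym}^a(A''),\qquad 0\le a\le i.$$
The piece $a=0$ is a subcomplex and the piece $a=i$ is a quotient.

(b) Bases of the $A_q$ give a basis of $\mathbb L\mathrm{Sym}^i(A)$ consisting of the nondegenerate monomials. If $A$ vanishes above degree $2$, then $\mathbb L\mathrm{Sym}^i(A)$ vanishes above degree $2i$.

*Proof.* For (a), filter by the number of factors from $K(A')$ and apply the Eilenberg–Zilber theorem.

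For (b), degeneracy maps send monomials to monomials. Each factor of a monomial in simplicial degree $n$ carries a surjection $[n]\twoheadrightarrow[q]$, which jumps at $q$ of the $n$ gaps. The monomial is nondegenerate exactly when every gap is a jump for some factor. If all $q\le2$, this forces $n\le2i$. ∎

Let $I^j(L)$ be the $j$-th power of the augmentation ideal of the group ring $\mathbb Z[L]$. Then $I^0=\mathbb Z\oplus I^1$ and $I^j/I^{j+1}=\mathrm{Sym}^j$. The dual of $\mathbb Z[L]/I^{k+1}$ is the group of integer-valued polynomials on $L$ of degree at most $k$ [KSZ, §2.1].

The simplicial set $K(L[1])$ is the nerve of $L$. Its realization is naturally homotopy equivalent to the torus $L_{\mathbb R}/L$, by the map that is affine on simplices. So $\mathbb LI^0(L[1])$ is the bar complex, with homology $\Lambda^*L$. The next lemma is the homological form of the observation from [KSZ].

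**Lemma 2.2.** The group $H_b\mathbb LI^j(L[1])$ vanishes for $b<j$. It maps isomorphically to $\Lambda^bL$ for $b\ge j$.

*Proof.* The simplicial ring $\mathrm{Sym}\,K(L[1])$ is the bar construction of $\mathrm{Sym}\,L$. Its homology ring is $\operatorname{Tor}^{\mathrm{Sym}L}_*(\mathbb Z,\mathbb Z)=\Lambda^*L$. Thus $\mathbb L\mathrm{Sym}^j(L[1])$ has homology $\Lambda^jL$, in degree $j$ only.

The lemma is clear for $j=0,1$. Assume it for some $j\ge1$. Products of $j$ classes in $H_1\mathbb LI^1(L[1])=L$ show that
$$\Lambda^jL=H_j\mathbb LI^j(L[1])\to H_j\mathbb L\mathrm{Sym}^j(L[1])=\Lambda^jL$$
is onto, hence bijective. The long exact sequence gives the lemma for $j+1$. ∎

From now on fix $k\ge2$ and put
$$\Phi_j=I^j/I^{k+1}\qquad(1\le j\le k).$$
These functors take lattices to lattices. A *tower* is a sequence $T_k\to\dots\to T_1$ of nonnegatively graded complexes of free abelian groups. Our towers all come from the inclusions $\Phi_k\subset\dots\subset\Phi_1$. Quasi-isomorphisms of towers remain quasi-isomorphisms after tensoring with $R$.

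## 3. The orbit spectral sequence

Suppose $\Sigma$ is complete. By [Fr2, Theorem 1.1 and §3], $X$ is homeomorphic to the standard homotopy colimit of the compact tori $N(\sigma)_{\mathbb R}/N(\sigma)$. The part over the open simplex $\sigma_0<\dots<\sigma_d$ lies in the orbit of $\sigma_0$.

For any diagram $F$ of complexes on $\Sigma$, filter $C(\Sigma;F)$ by $\operatorname{codim}\sigma_0$. The order complexes of $\Sigma_{\ge\sigma}$ and $\Sigma_{>\sigma}$ are a ball of dimension $\operatorname{codim}\sigma$ and its boundary. We obtain a spectral sequence, natural in $F$, with
$$E^1_{a,b}(F)=\bigoplus_{\operatorname{codim}\sigma=a}H_bF(\sigma).$$
For $F(\sigma)=\mathbb LI^0(N(\sigma)[1])\otimes R$ this is the orbit spectral sequence.

Define the tower
$$\mathcal W_j(X)=C\big(\Sigma;\ \sigma\mapsto\mathbb L\Phi_j(N(\sigma)[1])\big).$$

**Proposition 3.1.** Let $X$ be complete.

(a) The map $H_{2k}(\mathcal W_k\otimes R)\to H_{2k}(\mathcal W_1\otimes R)$ is the cycle map $CH_k(X)\otimes R\to H_{2k}(X;R)$. Also $H_{2k-1}(\mathcal W_k)=0$.

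(b) The image of $CH_k(X)\otimes R$ in $H_{2k}(\mathcal W_j\otimes R)$ is its quotient $E^{k-j+2}_{k,k}$.

*Proof.* Put $F^j(\sigma)=\mathbb LI^j(N(\sigma)[1])\otimes R$. By Lemma 2.2, $E^2(F^j)$ consists of the rows $b\ge j$ of $E^2(F^0)$. Nonzero entries have $a\ge b$, so $C(\Sigma;F^j)$ has no homology below degree $2j$. Applying this to $F^{k+1}$ gives
$$H_i(\mathcal W_j\otimes R)=H_iC(\Sigma;F^j)\qquad(i\le2k).$$
For $j=k$ this group is zero in degree $2k-1$ and is $E^2_{k,k}$ in degree $2k$. Further, $F^0=R\oplus F^1$, and the poset $\Sigma$ is contractible. This proves (a).

For (b), we claim that $E^r_{a,b}(F^j)\to E^r_{a,b}(F^0)$ is onto for $b\ge j$ and bijective for $b\ge j+r-2$. This holds for $r=2$. On page $r+1$:

- surjectivity in row $b$ follows from surjectivity in row $b$ and injectivity in row $b+r-1$ on page $r$;
- injectivity in row $b$ follows from injectivity in row $b$ and surjectivity in row $b-r+1$ on page $r$.

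The claim follows by induction.

Take $r=k-j+2$. Then $E^r_{k,k}(F^0)=E^r_{k,k}(F^j)$. Later differentials into this position start in rows below $j$, so the group equals $E^\infty_{k,k}(F^j)$. This is the lowest filtration step of $H_{2k}C(\Sigma;F^j)$, which is the image of $E^2_{k,k}$. ∎

### The upper bounds

*Proof of Theorem A(1).* Consider the natural map
$$\theta:\mathbb LI^0(L[1])\to(\Lambda^kL)[k],\qquad [x_1|\cdots|x_k]\mapsto x_1\wedge\dots\wedge x_k.$$
(After division by $k!$, it is the formality map used in [ST, §3].) It is a chain map because multilinear functions are group cocycles. The homology class $x_1\wedge\dots\wedge x_k$ is represented by the signed sum of all permutations of $[x_1|\cdots|x_k]$. So $\theta$ induces multiplication by $k!$ on $H_k$.

Embed $\Sigma$ in a complete fan $\bar\Sigma$. Define diagrams $F,F'$ on $\bar\Sigma$ by
$$F(\sigma)=\mathbb LI^0(N(\sigma)[1]),\qquad F'(\sigma)=(\Lambda^kN(\sigma))[k]$$
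for $\sigma\in\Sigma$, and by zero otherwise. Then $C(\bar\Sigma;F)$ computes $H_*(\bar X,\bar X\setminus X)=H^{BM}_*(X)$ with its orbit filtration. The spectral sequence of $F'$ has a single row, so $H_{2k}C(\bar\Sigma;F')=CH_k(X)$. Let $\rho$ be induced by $\theta$. Naturality of the edge map gives $\rho\circ\mathrm{cl}=k!$. ∎

The first assertion of Theorem C follows. If $c\in MW^k(X)$, then $c\circ\rho$ comes from an integral cohomology class, and that class maps to $k!\,c$.

*Proof of "if" in Theorem B.* Multiplication by $\ell\ge2$ on $N$ induces a finite endomorphism of $X$, which acts on row $b$ by $\ell^b$. So the differential $d^r$ leaving row $b$ is killed by
$$\gcd_{\ell\ge2}\ \ell^b(\ell^{r-1}-1).$$
If a prime $p$ divides this number, then taking $\ell$ to be a primitive root modulo $p$ gives $(p-1)\mid(r-1)$. Under the hypothesis, the number is therefore invertible in $R$. ∎

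## 4. A differential in degree zero

We identify a finite simplicial complex $B$ with its poset of nonempty simplices. A local system $V$ is a diagram whose maps are isomorphisms, and $C(B;V)$ computes $H_*(B;V)$.

Let $G$ be a local system of finite abelian groups. A *resolution* of $G$ is a diagram $D$ of lattice complexes with $H_0D=G$ and no other homology. Two resolutions $D,D'$ both receive quasi-isomorphisms from the resolution $D\times_GD'$. So the tower
$$\mathcal G_j=C(B;\mathbb L\Phi_j(D))$$
depends only on $(B,G)$, up to quasi-isomorphism. Its homology groups are torsion, since $D\otimes\mathbb Q$ is acyclic and $\Phi_j$ is filtered by positive symmetric powers.

Let $\Delta$ be the forward difference operator, and put
$$h_j=\gcd_{a\in\mathbb Z}\ (\Delta^jx^k)(a)\qquad(1\le j\le k).$$
Then $h_j\mid h_{j+1}$, and
$$h_1=1,\qquad h_2=\prod_{(p-1)\mid(k-1)}p,\qquad h_k=k!.\tag{1}$$
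To see the middle formula, note that $h$ divides all second differences exactly when $a\mapsto a^k$ is affine modulo $h$. This means $a^k\equiv a\pmod h$ for all $a$. Taking $a=p$ shows that such an $h$ is squarefree. A prime $p$ satisfies the condition exactly when $(p-1)\mid(k-1)$.

**Proposition 4.1.** For each $d\ge3$ there are $B$, $G$ and $\alpha\in H_d(\mathcal G_k)$ with the following property. For all $R$ and $j$, the image of $\alpha$ in $H_d(\mathcal G_j\otimes R)$ has annihilator $h_jR$.

*Proof.* Let $B$ be a finite simplicial complex homotopy equivalent to $(S^1\vee S^d)\cup e^{d+1}$, where the last cell is attached by
$$(g-1)^k\in\mathbb Z[g^{\pm1}]=\pi_d(S^1\vee S^d).$$
A local system on $B$ is a $\mathbb Z[g^{\pm1}]$-module $V$. Cellular chains give, naturally in $V$,
$$H_d(B;V)=V/(g-1)^kV.$$

Let $L=\mathbb Z^2$ with $g(x,y)=(x,x+y)$. Thus $\mathbb Z[L]=\mathbb Z[u^{\pm1},w^{\pm1}]$, with $gu=uw$ and $gw=w$. The lattice $\Phi_j(L)$ has basis $(u-1)^a(w-1)^b$ for $j\le a+b\le k$. Let $\varepsilon$ be the basis element $(w-1)^k$. The key computation is
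$$(g-1)^k(u^xw^y)=u^xw^y(w^x-1)^k\equiv x^k\varepsilon\pmod{I^{k+1}}.$$

The linear functional $u^xw^y\mapsto x^k$ factors through $w\mapsto1$. This substitution maps $I^j$ onto the span of the elements $u^a(u-1)^j$, where the functional takes the values $(\Delta^jx^k)(a)$. Hence $(g-1)^k\Phi_j(L)=\mathbb Zh_j\varepsilon$. So for every ring $R$,
$$H_d(B;\Phi_j(L)\otimes R)=(R/h_jR)\,\varepsilon\ \oplus\ (\text{a free }R\text{-module}).\tag{2}$$

Put $m=(k!)^2$ and $G=L/mL$, with resolution $D=[L\xrightarrow{m}L]$. The degree-zero term of $\mathbb L\Phi_j(D)$ is $\Phi_j(L)$. We claim that the boundaries in degree zero lie in $k!\,\Phi_j(L)$.

The two face maps $K(D)_1=L\oplus L\to L$ send $(v,v')$ to $v+mv'$ and to $v$. On group rings, their difference sends each monomial to an element
$$z(z'^{\,m}-1)\equiv z\sum_{i=1}^k\binom mi(z'-1)^i\pmod{I^{k+1}},$$
where $z,z'$ are monomials. Each coefficient $\binom mi=\frac mi\binom{m-1}{i-1}$ is divisible by $k!$. The claim follows because $\Phi_j(L)$ is saturated in $\mathbb Z[L]/I^{k+1}$.

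We therefore have maps of complexes of local systems
$$\Phi_j(L)\otimes R\ \to\ \mathbb L\Phi_j(D)\otimes R\ \to\ \Phi_j(L)\otimes R/k!R,$$
whose composite is reduction. Let $\alpha$ be the image of $\varepsilon$ for $j=k$ and $R=\mathbb Z$. Now take $H_d$ over $B$. By (2) and $h_j\mid k!$, the class $\varepsilon$ has annihilator $h_jR$ at both ends. So it has that annihilator in the middle. ∎

## 5. Realization by toric varieties

**Theorem 5.1.** Let $G$ be a local system of finite abelian groups on a finite simplicial complex $B$. There is a projective simplicial toric variety $X$ with the following property. Up to quasi-isomorphism of towers, $\mathcal W(X)$ has a direct summand $\mathcal S$, and there is a map $\mathcal G\to\mathcal S$ whose mapping cones $\mathcal Q_j$ satisfy
$$H_i(\mathcal Q_j\otimes R)=0\qquad\text{for all }i>2k\text{ and all }R.$$
In particular, $H_{2k}(\mathcal G_j\otimes R)\to H_{2k}(\mathcal W_j(X)\otimes R)$ is injective for all $j$ and $R$.

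We need a relative form of toric resolution of singularities. Results of this kind are due to Włodarczyk [Wł]. We prove the case we use.

**Lemma 5.2.** Let $\Omega$ be a subfan of a projective simplicial fan. That fan has a projective simplicial subdivision $\Sigma\supset\Omega$ such that, for every $\sigma\in\Sigma$:

1. the rays of $\sigma$ that belong to $\Omega$ span a cone $\omega(\sigma)\in\Omega$;
2. $N_\sigma=N_{\omega(\sigma)}\oplus\bigoplus_i\mathbb Zu_i$, where the $u_i$ are the primitive generators of the other rays of $\sigma$.

*Proof.* Star subdivisions preserve projectivity and simpliciality [CLS, §11.1]. We use only centres interior to cones outside $\Omega$, so $\Omega$ is never changed.

Suppose a cone outside $\Omega$ has all its rays in $\Omega$. Subdivide at an interior ray of that cone. This lowers the number of such cones, so after finitely many steps (1) holds. Further subdivisions preserve (1).

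Let $\mu(\sigma)$ be the index of $N_{\omega(\sigma)}\oplus\bigoplus\mathbb Zu_i$ in $N_\sigma$. If $\tau$ is a face of $\sigma$, the corresponding finite quotient group for $\tau$ injects into that for $\sigma$. Hence $\mu(\tau)\le\mu(\sigma)$.

Among cones with $\mu>1$, choose $\sigma$ with $(\dim\omega(\sigma),\mu(\sigma))$ lexicographically maximal. Put $\omega=\omega(\sigma)$. There is a lattice vector
$$v=x+\sum a_iu_i,\qquad x\in\operatorname{span}\omega,\quad 0\le a_i<1,$$
with some $a_i\neq0$. By adding lattice vectors of $\omega$ and then dividing by a positive integer, we may assume that $x$ is in the relative interior of $\omega$ and $v$ is primitive.

Then $v$ is interior to $\eta=\omega+\operatorname{cone}(u_i:a_i>0)$, and $\mu(\eta)>1$. By maximality, every cone $\sigma'\supset\eta$ has $\omega(\sigma')=\omega$ and $\mu(\sigma')\le\mu(\sigma)$.

Subdivide at $v$. This removes $\sigma$. Each new cone has the form $\tau+\mathbb R_{\ge0}v$, where $\tau\not\supset\eta$ is a face of some $\sigma'\supset\eta$. There are two cases.

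- If $\omega(\tau)\ne\omega$, the first invariant is smaller.
- If $\omega(\tau)=\omega$, then $\tau$ omits some $u_i$ with $a_i>0$. The new cone is a face of the cone obtained from $\sigma'$ by replacing $u_i$ with $v$. That cone has index $a_i\mu(\sigma')<\mu(\sigma)$.

So every new cone has a smaller pair of invariants than $\sigma$. The process therefore terminates, with $\mu=1$ everywhere. ∎

*Proof of Theorem 5.1.*

**Step 1: pass to a second syzygy.** For $t\in B$, let $\mathbb Z_t$ be the diagram equal to $\mathbb Z$ on simplices $s\supset t$ and to zero elsewhere. Call a finite direct sum of such diagrams *free*. Since $\operatorname{Hom}(\mathbb Z_t,F)=F(t)$, free diagrams are projective, and there is an exact sequence
$$0\to U\to P_1\to P_0\to G\to0$$
with $P_0,P_1$ free. Add to $P_1$ and $U$ one summand $\mathbb Z_t$ for each vertex $t$, mapping to zero in $P_0$.

Use the resolution $D=[U\to P_1\to P_0]$ to define $\mathcal G$, and put
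$$\mathcal S_j=C(B;\mathbb L\Phi_j(U[2])).$$
The projection $D\to U[2]$ gives the map $\mathcal G\to\mathcal S$.

To estimate its cones, let $\Pi=[P_1\to P_0]\subset D$, and let $\tilde D$ be the mapping cone of this inclusion. The projection factors as $D\to\tilde D\xrightarrow{\sim}U[2]$, and $\tilde D/D=\Pi[1]$. By Lemma 2.1(a), $\mathcal Q_j$ is an iterated extension of complexes
$$C\big(B;\ \mathbb L\mathrm{Sym}^{i-a}(D)\otimes\mathbb L\mathrm{Sym}^a(\Pi[1])\big),\qquad1\le a\le i\le k.\tag{3}$$

A monomial in the generators of $\mathbb Z_{t_1},\dots,\mathbb Z_{t_a}$ spans the diagram $\mathbb Z_{t_1\cup\dots\cup t_a}$, interpreted as zero if the union is not a simplex. By Lemma 2.1(b), $\mathbb L\mathrm{Sym}^a(\Pi[1])$ is therefore a complex of free diagrams in degrees at most $2a$.

Put $F=\mathbb L\mathrm{Sym}^{i-a}(D)$. Its transition maps are quasi-isomorphisms, because $G$ is a local system. Hence
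$$C(B;F\otimes\mathbb Z_t)=C(B_{\ge t};F)\simeq F(t).$$
The complex $F(t)$ consists of free groups in degrees at most $2(i-a)$. So (3), tensored with any $R$, has no homology above degree $2i\le2k$. This proves the assertion about $\mathcal Q_j$.

**Step 2: realize $U$ by simplicial cones.** Let $\hat P_i=\operatorname{colim}P_i$. It is free on the set of summands of $P_i$, and each $P_i(s)$ is a coordinate sublattice. Put
$$N=\ker(\hat P_1\to\hat P_0).$$
Then $U(s)=N\cap P_1(s)$ is saturated in $N$.

Since $G$ is finite, $P_1\otimes\mathbb Q\to P_0\otimes\mathbb Q$ is onto, hence split. So $U\otimes\mathbb Q$ is a summand of $P_1\otimes\mathbb Q$, with colimit $N\otimes\mathbb Q$. By the Krull–Schmidt theorem it is a sum of diagrams $\mathbb Z_{t_i}\otimes\mathbb Q$.

We obtain a basis $v_1,\dots,v_n$ of $N\otimes\mathbb Q$ and simplices $t_1,\dots,t_n$ such that $U(s)\otimes\mathbb Q$ is spanned by the $v_i$ with $t_i\subset s$. Every vertex occurs among the $t_i$, by the choice made in Step 1. Put
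$$c(s)=\operatorname{cone}(v_i:t_i\subset s).$$
By saturation, $N_{c(s)}=U(s)$.

Let $\Omega$ be the fan of all faces of the cones $c(s)$. It is a subfan of the projective simplicial fan with rays through $v_1,\dots,v_n,-\sum v_i$. Let $\Sigma$ be the subdivision given by Lemma 5.2, and put
$$\mathcal T_j=C\big(\Sigma;\ \sigma\mapsto\mathbb L\Phi_j(N_\sigma[2])\big).$$
The map $c$ induces $\mathcal S\to\mathcal T$. We construct a retraction.

Let $B_+=B\cup\{\emptyset\}$, with $U(\emptyset)=0$. For $\sigma\in\Sigma$, let $\pi(\sigma)$ be the union of those $t_i$ for which $v_i$ spans a ray of $\sigma$. Since $\omega(\sigma)$ is a face of some $c(s)$, this defines a monotone map $\pi:\Sigma\to B_+$. Projection along the vectors $u_i$ of Lemma 5.2 gives maps
$$N_\sigma\to N_{\omega(\sigma)}\subset U(\pi(\sigma)),$$
natural in $\sigma$.

We have $\pi(c(s))=s$, because every vertex is some $t_i$. The resulting map $U(s)\to U(s)$ is the identity. Finally, chains beginning at $\emptyset$ contribute nothing, so $C(B_+;\mathbb L\Phi_j(U[2]))=\mathcal S_j$. Thus $\mathcal S$ is a direct summand of $\mathcal T$.

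**Step 3: pass from stabilizers to orbits.** We use a finite approximation to the Borel construction, as in [EG]. Choose an isomorphism $N\cong\mathbb Z^n$, so that the torus of $X_\Sigma$ is $\mathbb T=(\mathbb C^*)^n$. Put
$$X=\big(X_\Sigma\times(\mathbb C^{k+1}\setminus0)^n\big)/\mathbb T.$$
This toric variety is a bundle over $(\mathbb P^k)^n$ with fibre $X_\Sigma$. It is trivial over the standard charts, so $X$ is simplicial. A linearized ample line bundle on $X_\Sigma$ descends to a relatively ample bundle, so $X$ is projective.

Let $\mathcal J$ be the poset of disjoint unions $J=J_1\sqcup\dots\sqcup J_n$ of nonempty subsets $J_i\subset\{0,\dots,k\}$, ordered by reverse inclusion. The set $J$ records which coordinates are nonzero. The fan of $X$ has poset $\Sigma\times\mathcal J$, and the orbit indexed by $(\sigma,J)$ has lattice
$$(N/N_\sigma\oplus\mathbb Z^J)/N\ \cong\ \mathbb Z^J/N_\sigma.$$
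Here $N=\mathbb Z^n\to\mathbb Z^J$ is the product of the diagonal embeddings. The transition maps are induced by coordinate projections.

Let $A(\sigma,J)=[N_\sigma\to\mathbb Z^J]$, in degrees $2$ and $1$. It maps quasi-isomorphically to $(\mathbb Z^J/N_\sigma)[1]$ and projects onto $N_\sigma[2]$ with kernel $\mathbb Z^J[1]$. We get maps of towers
$$\mathcal W_j(X)\ \xleftarrow{\ \sim\ }\ C(\Sigma\times\mathcal J;\mathbb L\Phi_j(A))\ \longrightarrow\ \mathcal T_j.$$
It remains to show that the right-hand map is a quasi-isomorphism. It suffices to do this with $\mathrm{Sym}^i$, $i\le k$, in place of $\Phi_j$.

By Lemma 2.1(a) and the Künneth formula, the source is then filtered with pieces
$$C(\mathcal J;\Lambda^b\mathbb Z^J)[b]\ \otimes\ C\big(\Sigma;\mathbb L\mathrm{Sym}^{i-b}(N_\sigma[2])\big),\qquad0\le b\le i.$$
The quotient piece $b=0$ maps quasi-isomorphically to the target, because $\mathcal J$ is contractible. We show that the first factor is acyclic for $1\le b\le k$.

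The diagram $\Lambda^b\mathbb Z^J$ is a direct sum indexed by sets $S=S_1\sqcup\dots\sqcup S_n$ of size $b$. The summand for $S$ is $\mathbb Z$ where $J\supset S$ and zero elsewhere. By Künneth, its complex is quasi-isomorphic to
$$\bigotimes_{\nu=1}^n C_*(\Delta^k,Y_\nu),$$
where $Y_\nu$ is the subcomplex of faces of the simplex $\Delta^k$ that do not contain $S_\nu$. Since $1\le b\le k$, some $S_\nu$ is a nonempty proper subset of $\{0,\dots,k\}$. Then $Y_\nu$ is a cone with apex any vertex outside $S_\nu$, and that tensor factor is acyclic.

Hence $\mathcal W(X)\simeq\mathcal T$, and the theorem follows. ∎

## 6. Proofs of the main theorems

*Proof of Theorem A(2) and the rest of Theorem B.* Take $(B,G,\alpha)$ from Proposition 4.1 with $d=2k$, and let $X_k$ be the variety given by Theorem 5.1. Write $\alpha$ also for its image in
$$H_{2k}(\mathcal W_k(X_k))=CH_k(X_k).$$
By the injectivity in Theorem 5.1, the image of $\alpha$ in $H_{2k}(\mathcal W_j\otimes R)$ has annihilator $h_jR$. Proposition 3.1(b) now gives
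$$\operatorname{Ann}\big(\alpha\in E^r_{k,k}(X_k;R)\big)=h_{k-r+2}\,R\qquad(2\le r\le k+1).\tag{4}$$

By (1) and the case $r=2$, the class $\alpha$ has order $k!$ in both $CH_k(X_k)$ and $CH_k(X_k)/k!$. The ring $\mathbb Z/k!$ is self-injective, so some homomorphism $CH_k(X_k)\to\mathbb Z/k!$ sends $\alpha$ to $1$. Thus $\alpha$ generates a direct summand. The case $r=k+1$ gives $\mathrm{cl}(\alpha)=0$. This proves Theorem A(2).

Now suppose that some prime $p$ with $(p-1)\mid(k-1)$ is not invertible in $R$. Then $h_2R\ne R$. By (4), $\alpha$ is nonzero in $E^k_{k,k}$ and zero in $E^{k+1}_{k,k}$. So
$$d^k:E^k_{2k,1}(X_k;R)\to E^k_{k,k}(X_k;R)$$
is nonzero. This completes the proof of Theorem B. ∎

*Proof of the rest of Theorem C.* Apply Proposition 4.1 with $d=2k-1$, and then Theorem 5.1. We have exact sequences
$$H_{2k}(\mathcal G_j)\to H_{2k}(\mathcal S_j)\to H_{2k}(\mathcal Q_j)\xrightarrow{\partial}H_{2k-1}(\mathcal G_j)\to H_{2k-1}(\mathcal S_j).$$
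For $j=k$ the last group vanishes by Proposition 3.1(a). So $\alpha=\partial q$ for some $q\in H_{2k}(\mathcal Q_k)$.

Choose $\chi:H_{2k-1}(\mathcal G_k)\to\mathbb Q/\mathbb Z$ with $\chi(\alpha)=1/k!$. The finitely generated group $H_{2k}(\mathcal Q_k)$ is free, because $H_{2k+1}(\mathcal Q_k\otimes\mathbb F_p)=0$ for all $p$. So $\chi\partial$ lifts to a homomorphism $f:H_{2k}(\mathcal Q_k)\to\mathbb Q$.

The pullback of $f$ to $H_{2k}(\mathcal S_k)$ is integer-valued. Extend it by zero on a complementary summand to obtain $c\in MW^k(X)$. Since $k!\,\alpha=0$, the element $k!\,q$ is the image of some $\gamma\in H_{2k}(\mathcal S_k)$. Then
$$c(\gamma)=k!\,f(q)\equiv1\pmod{k!}.$$

For $j=1$ the image of $\alpha$ is zero. So the image of $q$ in $H_{2k}(\mathcal Q_1)$ lifts to some $z\in H_{2k}(\mathcal S_1)\subset H_{2k}(X;\mathbb Z)$. The difference $\mathrm{cl}(\gamma)-k!\,z$ comes from $H_{2k}(\mathcal G_1)$, hence is torsion.

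Every integral cohomology class therefore takes a value divisible by $k!$ on $\gamma$. If a multiple $ec$ comes from $H^{2k}(X;\mathbb Z)$, then $k!\mid e\,c(\gamma)$, and so $k!\mid e$. Thus $c$ has order exactly $k!$ in the cokernel. ∎

### Further consequences

**Mod $p$ Betti numbers.** For every prime $p\le k$, the class $\alpha$ is nonzero in $CH_k(X_k)/p$ and homologically trivial. Hence
$$\dim H_{2k}(X_k;\mathbb F_p)<\sum_{a+b=2k}\dim E^2_{a,b}(X_k;\mathbb F_p).$$
So the combinatorial formula for rational Betti numbers fails in every positive characteristic.

**Weber's conjecture.** The edge of the $E^3$ page of Weber's spectral sequence is the equivariant Chow group modulo the action of characters. By [Br, §2.3] this is $CH_*(X)\otimes\mathbb F_p$, and the edge map is the cycle map. Degeneration at $E^3$ would make that map injective. So Weber's conjecture also fails for every prime.

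**Affine examples.** Let $Y$ be the affine cone over $X_k$ with respect to an ample line bundle $\mathcal L$ that is a $k!$-th power. Then
$$CH_{k+1}(Y)=CH_k(X_k)\big/\big(c_1(\mathcal L)\cap CH_{k+1}(X_k)\big).$$
The cone over $\alpha$ therefore has order $k!$. It is homologically trivial, because the cycle map commutes with pullback to the punctured cone, and removing the vertex does not change $H^{BM}_{2k+2}$. So the cycle map also fails to be injective for affine toric varieties.
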